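\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{{\mathbb G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\I}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\begin{document}

\title[Isometries of Carnot groups and mean values]{Isometries between open sets of Carnot groups via a mean value property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
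We give an elementary proof of the theorem of Le Donne and Ottazzi that isometries between open sets of Carnot groups are affine.
The proof combines a mean value property with an average over the iterates of the map.
It needs neither Pansu's theorem, nor subelliptic regularity, nor Tanaka prolongation, nor the solution of Hilbert's fifth problem.
It covers connected sets for every norm, and arbitrary open sets in the subRiemannian case.
For disconnected sets and general norms the original statement is false, and we characterize the groups in which it holds.
We also give a short proof of the companion theorem on subFinsler homogeneous manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An isometry is only required to preserve distances, yet it often preserves much more.
Isometries of Riemannian manifolds are smooth \cite{MS}, and isometries between connected open sets of normed spaces are affine \cite{Mankiewicz}.
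Carnot groups are the noncommutative analogues of finite-dimensional normed spaces.
A map of such a group is called \emph{affine} if it is an automorphism followed by a left translation.

That global isometries of subRiemannian Carnot groups are affine is due to U.~Hamenst\"adt \cite{Hamenstadt} and I.~Kishimoto \cite{Kishimoto}; see \cite{KL} for the extension to nilpotent metric groups.
E.~Le Donne and A.~Ottazzi \cite{LO} treated subFinsler distances and maps defined only on open sets.
Their theorem enters the classification of conformal maps \cite{CO} and the regularity theory of subRiemannian isometries \cite{CL}; see also \cite[Section 10.7]{LD}.

The proof in \cite{LO} obtains smoothness from Pansu's differentiability theorem \cite{Pansu} and from the regularity of $1$-quasiconformal maps \cite{CC}.
It then uses Montgomery's theorems on compact transformation groups, Tanaka's prolongation theory, John's ellipsoid, and a theorem of Agrachev on geodesics \cite{Agrachev}.
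The other route to smoothness of local isometries known to us, that of \cite{CL}, rests on the estimates of Rothschild and Stein.
In this paper we use none of these results.
Beyond the basic properties of Carnot groups, our tools for connected sets are the continuity of translations in $L^1$ and the Ascoli-Arzel\`a Theorem.

\subsection{Statements of main results}
An \emph{isometry} is a distance-preserving bijection, and subsets carry the restricted distance.
A norm is \emph{strongly convex} if $\norm{\cdot}^2-\beta$ is convex for some positive definite quadratic form $\beta$.
Every norm coming from a scalar product is strongly convex.

\begin{theorem}\label{main}
Let $(\G,d)$ be a subFinsler Carnot group, and let $f:\Omega_1\to\Omega_2$ be an isometry between open subsets of $\G$.
\begin{itemize}
\item[(i)] On each connected component of $\Omega_1$, the map $f$ agrees with an affine isometry of $\G$.
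\item[(ii)] If $d$ is subRiemannian, or more generally if the norm is strongly convex, then $f$ agrees with one affine isometry on all of $\Omega_1$.
\end{itemize}
\end{theorem}

In \cite[Theorem 1.1]{LO} the conclusion of (ii) is stated for every norm. (All our references to \cite{LO} are to the arXiv version of 2012.)
Some restriction is necessary, already in the plane with the maximum norm.

\begin{example}\label{counter}
Let $(\G_0,d_0)$ be a Carnot group with open unit ball $B$, and let $a\in\partial B$.
Equip $\G_0\times\R$ with the norm $\max\{\norm v,|t|\}$ on the first stratum, so that the distance is $\max\{d_0(x,x'),|t-t'|\}$.
Let $f$ be the identity on $B\times(0,1)$, and let $f(x,t)=(ax,t)$ on $B\times(10,11)$.
Points in different pieces are at distance $|t-t'|$, both before and after applying $f$.
Thus $f$ is an isometry between open sets. It is not the restriction of an affine map, since an affine map that fixes an open set pointwise is the identity.
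\end{example}

The step of \cite{LO} that fails here is the passage to an auxiliary subRiemannian distance: a map that preserves the lengths of curves need not preserve distances between different components.
The next result identifies the only obstruction. With it, we recover the original statement in every group in which it is true.

\begin{proposition}\label{sharp}
For a subFinsler Carnot group $(\G,d)$ the following are equivalent.
\begin{itemize}
\item[(a)] Every isometry between open subsets of $\G$ is the restriction of an affine map.
\item[(b)] No central element $z\neq e$ satisfies $d(e,zx)=d(e,x)$ for all $x$ in some nonempty open set.
\end{itemize}
\end{proposition}

Averaging against a function of the distance also proves the second theorem of \cite{LO}, without the theory of Gleason, Montgomery, and Zippin.

\begin{theorem}\label{global}
Let $M=G/H$ be a connected homogeneous manifold, with the subFinsler distance given by a $G$-invariant norm on a $G$-invariant bracket-generating subbundle $\Delta$.
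Then every isometry $f:M\to M$ is analytic and, for any $p\in M$, it is determined by $f(p)$ and $df_p|_{\Delta_p}$.
\end{theorem}

We leave one point open.

\begin{question}
Does condition (b) hold whenever the norm is strictly convex?
\end{question}

\subsection{Structure of the paper}
The proof of Theorem \ref{main}.(i) has three steps.
In Section \ref{meanvalue} we observe that the horizontal part of an isometry has a mean value property, which yields a continuous horizontal differential $Df$.
In Section \ref{blowups} we show that each value of $Df$ comes from an isometric automorphism.
In Section \ref{iterates} we average over the iterates of $f$ and find that the derivative of $Df$ vanishes.
These steps are assembled in Section \ref{connected}.
Section \ref{nonconnected} deals with disconnected sets.
Section \ref{homogeneous}, which is independent of the rest, proves Theorem \ref{global}, and Section \ref{final} contains two remarks.

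Several of the ideas have earlier sources.
Harmonic functions were used to prove regularity of isometric and conformal maps in \cite{Taylor,CC,CL}.
Functions with the mean value property on Carnot groups were studied, also by convolution, by Adamowicz and Warhurst \cite{AW}.
Iterating a map tangent to the identity is the idea of H.~Cartan's uniqueness theorem \cite{Cartan}. It is applied to Killing fields in \cite{LO}, and a related doubling appears in \cite{Vaisala}.
What we add is the mean value property of isometries, and a form of the iteration that needs only one horizontal derivative.
The sources of Sections \ref{nonconnected} and \ref{homogeneous} are indicated there.

\section{Preliminaries}

\subsection{General notation}
Let $\G$ be a connected and simply connected Lie group with stratified Lie algebra $\g=V_1\oplus\cdots\oplus V_s$, and fix a norm on $V:=V_1\neq\{0\}$.
An absolutely continuous curve is \emph{horizontal} if its velocity is, for almost every $t$, the left translate of a vector $c(t)\in V$.
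We call $c$ the \emph{control} of the curve. A horizontal curve is determined by its control and its initial point.
The distance $d(x,y)$ is the infimum of $\int\norm{c}$ over horizontal curves from $x$ to $y$.
We write $|x|:=d(e,x)$, and $B(x,r)$ for open balls, with $B_r:=B(e,r)$.

We take the following basic facts for granted, see \cite{LD,Montgomery}.
The distance $d$ is left-invariant and geodesic, it induces the manifold topology, and its closed balls are compact.
The $d$-Lipschitz curves are the horizontal curves with bounded control.
The dilations $\delta_r$ are automorphisms that multiply $d$ by $r$.
Lebesgue measure in exponential coordinates is invariant under left translations, right translations, and inversion.
It is a constant multiple of a Hausdorff measure of $d$, so isometries between open sets preserve it.

Let $\pi:\G\to V$ send $\exp Y$ to the $V$-component of $Y$. We abbreviate $\pi\circ f$ to $\pi f$.
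The map $\pi$ is a $1$-Lipschitz homomorphism, $\pi\delta_r=r\pi$, and the control of a horizontal curve $\gamma$ is $(\pi\gamma)'$.

\begin{lemma}\label{lift}
Let $f,g$ be Lipschitz maps from $B_r$, or from $\G$, into $\G$. If $\pi f=\pi g$ and $f(e)=g(e)$, then $f=g$.
\end{lemma}
\begin{proof}
If $\gamma$ is a geodesic issuing from $e$, then $f\circ\gamma$ and $g\circ\gamma$ are horizontal curves with the same control and the same initial point.
\end{proof}

\begin{definition}[Horizontal differential]
Let $f:\Omega\to\G$ be a Lipschitz map on an open set $\Omega\subseteq\G$.
A continuous map $Df:\Omega\to\End(V)$ is the \emph{horizontal differential} of $f$ if, for every Lipschitz curve $\gamma$ in $\Omega$,
$$(\pi f\circ\gamma)'=Df(\gamma)\,(\pi\gamma)'\qquad\text{almost everywhere.}$$
\end{definition}

The curves $t\mapsto x\exp(tv)$ show that $Df$ is unique if it exists.
Since $Df$ turns the control of $\gamma$ into that of $f\circ\gamma$, the chain rule $D(f\circ g)=(Df\circ g)\,Dg$ holds.
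The horizontal differential of a left translation is the identity $I$, and that of $\delta_r$ is $rI$.

We denote by $\I$ the group of isometries of $B_2$ that fix $e$.
For $f\in\I$ and $0<r\leq1$ we set
$$f_r:=\delta_{1/r}\circ f\circ\delta_r.$$
This is an isometry of $B_{2/r}$, and its restriction to $B_2$ belongs to $\I$.

\subsection{The mean value property of isometries}\label{meanvalue}
Let $k(x):=\kappa\max\{1-|x|,0\}$, with $\kappa$ chosen so that $\int k=1$.
We write $u*k(x):=\int u(y)k(y^{-1}x)\dd y$, and we extend functions on $B_2$ by zero.

\begin{lemma}\label{mean}
If $f\in\I$, then $\pi f=(\pi f)*k$ on $B_1$.
\end{lemma}
\begin{proof}
Let $x\in B_1$. The map $f$ sends $B(x,1)$ onto $B(f(x),1)$ preserving the measure, and $k(y^{-1}x)$ depends only on $d(x,y)$. Hence
$$(\pi f)*k(x)=\int\pi(z)\,k(z^{-1}f(x))\dd z=\int\big(\pi f(x)+\pi(y)\big)k(y)\dd y=\pi f(x).$$
Here we substituted $z=f(x)y$, and used that $k$ is even and $\pi$ is odd under inversion.
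\end{proof}

\begin{lemma}\label{estimates}
Every $f\in\I$ has a horizontal differential on $B_1$.
There are a constant $C$ and a function $\omega$ with $\lim_{t\to0}\omega(t)=0$, both independent of $f$, such that
\begin{align}
\norm{\pi f(x)-Df(e)\pi(x)}&\leq|x|\,\omega(|x|),&&x\in B_1,\label{taylor}\\
\sup_{B_r}\norm{Df-I}&\leq\frac Cr\,\sup_{B_{2r}}\norm{\pi f-\pi},&&0<r\leq1.\label{cauchy}
\end{align}
\end{lemma}
\begin{proof}
For $v\in V$ we have $|k(x\exp(tv))-k(x)|\leq\kappa|t|\norm v$.
So the distributional derivatives of $k$ along the left-invariant horizontal vector fields are bounded functions with compact support.
They form a function $\nabla k\in L^1(\G;V^*)$.

Put $u:=\pi f$, so that $\norm u\leq2$, and consider
$$u*\nabla k(x):=\int u(y)\otimes\nabla k(y^{-1}x)\dd y\in\End(V).$$
This function has the modulus of continuity
$$\omega(t):=2\sup_{|z|\leq t}\int\norm{\nabla k(yz)-\nabla k(y)}\dd y,$$
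which tends to $0$ by the continuity of translations in $L^1$.
For a Lipschitz curve $\gamma:[a,b]\to\G$ we have
$$u*k(\gamma(b))-u*k(\gamma(a))=\int_a^b(u*\nabla k)(\gamma)\,(\pi\gamma)'\dd t.$$
Indeed, this is clear with a smooth mollification $\eta_j*k$ in place of $k$, and it passes to the limit because $\eta_j*k\to k$ and $\nabla(\eta_j*k)=\eta_j*\nabla k\to\nabla k$ in $L^1$.
By Lemma \ref{mean}, we conclude that
\begin{equation}\label{formula}
Df=(\pi f)*\nabla k\qquad\text{on }B_1.
\end{equation}

Integrating $Df-Df(e)$ along a geodesic from $e$ to $x$ gives \eqref{taylor}.
Subtracting from \eqref{formula} the same formula for the identity map gives \eqref{cauchy} for $r=1$, with $C=\int\norm{\nabla k}$.
For general $r$, apply this case to $f_r$.
\end{proof}

\subsection{Blow-ups of isometries}\label{blowups}
Since \eqref{taylor} is uniform on $\I$, we may let the map vary while we blow up.

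\begin{lemma}\label{blowup}
Let $r_i\to0$, and let $f_i\in\I$ satisfy $Df_i(e)=A$ for all $i$.
Then a subsequence of $(f_i)_{r_i}$ converges uniformly on bounded sets to an isometric automorphism $\phi$ of $\G$ with $\pi\phi=A\pi$.
In particular, $A$ is invertible. If $A=I$, then $\phi$ is the identity.
\end{lemma}
\begin{proof}
Each closed ball centered at $e$ is compact and, for large $i$, is mapped isometrically onto itself by $(f_i)_{r_i}$.
By the Ascoli-Arzel\`a Theorem, a subsequence converges to an isometry $\phi$ of $\G$ that fixes $e$.
By \eqref{taylor},
$$\norm{\pi(f_i)_{r_i}(x)-A\pi(x)}\leq|x|\,\omega(r_i|x|),$$
so $\pi\phi=A\pi$. As $\pi\phi$ is onto, so is $A$.
For fixed $x$, the Lipschitz maps $y\mapsto\phi(xy)$ and $y\mapsto\phi(x)\phi(y)$ agree at $e$ and have the same projection $A\pi(x)+A\pi(y)$.
By Lemma \ref{lift} they are equal, so $\phi$ is an automorphism.
The last claim also follows from Lemma \ref{lift}.
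\end{proof}

\subsection{The iterates of an isometry}\label{iterates}
The following estimate is the core of the proof.

\begin{lemma}\label{flat}
If $f\in\I$ and $Df(e)=I$, then $\norm{Df(x)-I}=O(|x|^2)$ as $x\to e$.
\end{lemma}
\begin{proof}
Write $f^n$ for the $n$-th iterate of $f$. For $0<r\leq1$, set
$$w:=\pi f-\pi,\qquad L(r):=\sup_{B_r}\norm{Df-I},\qquad
\eps(r):=\sup_{n\geq0}\,\sup_{x\in B_{2r}}\frac{d(f^n(x),x)}{r}.$$
By the chain rule, $D(f^n)(e)=I$ for all $n$.
Lemma \ref{blowup}, applied to arbitrary sequences of iterates, then shows that $\eps(r)\to0$ as $r\to0$.

Let $r\leq1/4$ and $x\in B_{2r}$. All the points $f^j(x)$ lie in $B_{2r}$, so a geodesic from $x$ to $f^j(x)$ stays in $B_{4r}$.
Integrating $Df-I$ along it, we get
$$\norm{w(f^j(x))-w(x)}\leq r\,\eps(r)L(4r),\qquad\forall j\geq0.$$
On the other hand, the averages of $w$ along the orbit telescope:
$$\frac1n\sum_{j=0}^{n-1}w(f^j(x))=\frac{\pi f^n(x)-\pi(x)}{n}\longrightarrow0\qquad\text{as }n\to\infty.$$
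Therefore $\norm{w(x)}\leq r\,\eps(r)L(4r)$, and \eqref{cauchy} yields
$$L(r)\leq C\,\eps(r)\,L(4r).$$
Thus $L(r)\leq L(4r)/16$ for all small $r$. Since $L$ is finite and nondecreasing, it follows that $L(r)=O(r^2)$.
\end{proof}

\section{Rigidity of isometries}

We first prove Theorem \ref{main} for connected sets, then compare different components, and finally turn to homogeneous manifolds.

\subsection{Isometries of connected open sets}\label{connected}

\begin{proof}[Proof of Theorem \ref{main}.(i)]
Given $p\in\Omega_1$, choose $\rho>0$ with $B(p,2\rho)\subseteq\Omega_1$ and $B(f(p),2\rho)\subseteq\Omega_2$. Then
$$g(x):=\delta_{1/\rho}\big(f(p)^{-1}f(p\,\delta_\rho x)\big)$$
defines an element of $\I$.
By Lemma \ref{estimates} and the chain rule, $Df$ exists near $p$, and $Df(p\,\delta_\rho x)=Dg(x)$. As $p$ is arbitrary, $Df$ exists on $\Omega_1$.

Let $A:=Dg(e)$. Lemma \ref{blowup} gives an isometric automorphism $\phi$ with $\pi\phi=A\pi$.
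The map $\phi^{-1}\circ g\in\I$ has horizontal differential $A^{-1}Dg$, so Lemma \ref{flat} gives
$$\norm{Df(q)-Df(p)}=O\big(d(p,q)^2\big)\qquad\text{as }q\to p.$$
This holds at every $p\in\Omega_1$.
Hence, along any Lipschitz curve in $\Omega_1$, the function $Df$ has derivative zero at every time, and so it is constant.

In particular, $Dg=A$ on $B_1$. Thus $\pi g=A\pi=\pi\phi$ on $B_1$, and $g=\phi$ there by Lemma \ref{lift}.
We have shown that $f$ agrees with an affine isometry near each point.
Two affine maps that agree on a nonempty open set are equal, because every neighborhood of $e$ generates $\G$.
So this affine isometry is the same at all points of a component.
\end{proof}

\subsection{Isometries of disconnected open sets}\label{nonconnected}
We need to know that a point is determined by its distances to the points of an open set.
We use an observation familiar from \cite{RT,Agrachev}: where the distance from a point is touched from below by a smooth function, that function determines the geodesic.

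\begin{lemma}\label{bisector}
Assume that the norm is strongly convex. If $d(p,\cdot)=d(q,\cdot)$ on a nonempty open set $U$, then $p=q$.
\end{lemma}
\begin{proof}
For $\ell\in V^*$, let $m(\ell)$ be the unique minimizer of $\norm{\cdot}^2-\ell$ on $V$.
Strong convexity gives $2\beta(m(\ell)-m(\ell'))\leq(\ell-\ell')(m(\ell)-m(\ell'))$, so $m$ is Lipschitz.

Let $\psi$ be a large multiple of the squared Euclidean distance, in exponential coordinates, from some point of $U$.
Then $d(p,\cdot)^2+\psi$ has a local minimum at a point $x_0\in U$. Define $\lambda\in\g^*$ by
$\lambda(Y):=-\frac{d}{dt}\psi(\exp(tY)x_0)|_{t=0}$.

Let $\gamma:[0,1]\to\G$ be a constant-speed minimizing geodesic from $p$ to $x_0$, with control $c$.
Given $b\in L^\infty([0,1];V)$, let $\gamma_\tau$ start at $p$ and have control $c+\tau b$.
The curve $\gamma_\tau(t)\gamma(t)^{-1}$ starts at $e$, and its velocity is the left translate of $\tau\Ad_{\gamma(t)}b(t)$. Hence
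$$\psi(\gamma_\tau(1))=\psi(x_0)-\tau\int_0^1\lambda(\Ad_\gamma b)\dd t+O(\tau^2).$$
We have $\int_0^1\norm{c+\tau b}^2\geq d(p,\gamma_\tau(1))^2$, with equality at $\tau=0$.
So $\int_0^1\norm{c+\tau b}^2+\psi(\gamma_\tau(1))$ has a local minimum at $\tau=0$.
Letting $\tau\to0^+$ and using the convexity of $\norm{\cdot}^2$, we find
$$\int_0^1\Big(\norm{c+b}^2-\norm c^2-\lambda(\Ad_\gamma b)\Big)\dd t\geq0.$$
Since $b$ is arbitrary, $c(t)=m(\lambda\circ\Ad_{\gamma(t)}|_V)$ for almost every $t$.
Thus $\gamma$ is an integral curve of a locally Lipschitz vector field that depends only on $\lambda$.
The same $\psi$ and $x_0$ serve for $q$, so a geodesic from $q$ to $x_0$ is an integral curve of the same field.
The two curves meet at time $1$, hence they coincide, and $p=q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.(ii)]
By part (i), after composing with an affine isometry we may assume that $f$ is the identity on a nonempty open set $U$.
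For $p\in\Omega_1$ we then have $d(f(p),\cdot)=d(p,\cdot)$ on $U$. Lemma \ref{bisector} gives $f(p)=p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $S$ be the set of affine isometries $g\neq\mathrm{id}$ such that $d(x,g(y))=d(x,y)$ for all $(x,y)$ in some nonempty open subset of $\G\times\G$.

We claim that (a) fails if and only if $S\neq\emptyset$.
If (a) fails, then by Theorem \ref{main}.(i) some isometry agrees with distinct affine isometries $g_1,g_2$ on two components, and $g_1^{-1}g_2\in S$.
Conversely, let $g\in S$, and shrink its open set to a product $U\times W$ with $U\cap W=\emptyset$.
The map equal to the identity on $U$ and to $g$ on $W$ violates (a).

For central $z$ we have $d(x,zy)=|zx^{-1}y|$. So (b) fails if and only if $S$ contains a translation by a central element.
It remains to produce such a translation from an arbitrary $g\in S$.
If $h$ is a left translation close to the identity, then on a nonempty open set of pairs $(x,y)$ we have
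$$d(x,h^{-1}gh(y))=d(h(x),gh(y))=d(h(x),h(y))=d(x,y)=d(x,g(y)).$$
Hence $h^{-1}ghg^{-1}\in S\cup\{\mathrm{id}\}$. This commutator is a left translation, because $g$ is affine.
Unless $g$ commutes with all left translations, we can choose $h$ so that the commutator is nontrivial, and replace $g$ with it.
Since $\G$ is nilpotent, after finitely many steps we reach $g\in S$ that commutes with all left translations.
Then $g(y)=yz$, where $z=g(e)$. The isometry $y\mapsto z^{-1}yz$ is the identity by Lemma \ref{lift}, so $z$ is central.
\end{proof}

\subsection{Global isometries of homogeneous manifolds}\label{homogeneous}
We immerse $M$ equivariantly in a Hilbert space, in the spirit of \cite{BBG}, gaining regularity by convolution, as Gleason did in \cite{Gleason}.
The use of an invariant Riemannian metric in the last step follows \cite{CL,KL}.

Set $\Delta^1:=\Delta$ and $\Delta^{j+1}:=\Delta^j+[\Delta,\Delta^j]$. These are $G$-invariant subbundles, and $\Delta^s=TM$ for some $s$.
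We use the standard consequence of the Ball-Box Theorem \cite[Chapter 2]{Montgomery} that, on compact sets, $d$ is at most a constant times the power $1/s$ of a Riemannian distance.

\begin{proof}[Proof of Theorem \ref{global}]
The length space $M$ is locally compact and homogeneous, hence complete, so its closed balls are compact.
By the Ascoli-Arzel\`a Theorem, its isometry group is locally compact and acts properly.
Pushing a left Haar measure forward by an orbit map, we get a Radon measure $\mu$ on $M$ that has full support and is invariant under all isometries.
Each isometry $f$ thus gives a unitary operator $U_fu:=u\circ f^{-1}$ on $L^2(\mu)$, and the resulting representation of $G$ is strongly continuous.

Let $o\in M$ be the coset $H$, and let $\mathfrak m$ be a complement of ${\rm Lie}(H)$ in ${\rm Lie}(G)$.
Take a sphere $\Sigma\subset\mathfrak m$ centered at $0$, so small that $o\notin\exp(\Sigma)\cdot o$.
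Put $N:=s+1$, and choose $\rho>0$ with $(N+1)\rho<d(o,\exp(\Sigma)\cdot o)$. Define
$$k_x:=\max\{\rho-d(x,\cdot),0\},\qquad Tu(x):=\int k_x\,u\dd\mu,\qquad v_x:=T^Nk_x.$$
The function $v_x$ is continuous, positive at $x$, and zero outside $B(x,(N+1)\rho)$.
For every isometry $f$, the operators $T$ and $U_f$ commute, and $v_{f(x)}=U_fv_x$.

We first show that $v:M\to L^2(\mu)$ is $C^1$. Fix $Y\in{\rm Lie}(G)$ and write $U_t:=U_{\exp(tY)}$.
If $u$ is bounded and supported in a compact set $E$, then $Tu$ is Lipschitz with constant $\mu(E)\norm u_\infty$.
So, for $|t|\leq1$, the function $(U_t-1)Tu$ is supported in a fixed compact set and is bounded by $C_E|t|^{1/s}\norm u_\infty$.
Using this $N$ times, we get
$$\norm{(U_t-1)^Nv_o}_2=\norm{\big((U_t-1)T\big)^Nk_o}_2=O(|t|^{N/s}).$$
By Stone's theorem there is a finite measure $\nu$ on $\R$ such that the square of the left-hand side is $\int|e^{it\xi}-1|^{2N}\dd\nu(\xi)$, and $t\mapsto U_tv_o$ is differentiable provided that $\int\xi^2\dd\nu<\infty$.
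This condition holds because, for some $a>0$,
$$a\int\xi^2\dd\nu(\xi)=\int_0^\infty\norm{(U_t-1)^Nv_o}_2^2\,\frac{\mathrm dt}{t^3},$$
and the last integral is finite since $N>s$.
Now let $Y_1,\dots,Y_n$ be a basis of ${\rm Lie}(G)$, with corresponding derivatives $w_1,\dots,w_n$ at $t=0$.
Telescoping and strong continuity give
$$U_{\exp(t_1Y_1)}\cdots U_{\exp(t_nY_n)}v_o=v_o+\sum_i t_iw_i+o(|t|).$$
So $g\mapsto U_gv_o$ is differentiable at the identity of $G$, hence $C^1$ by equivariance. Therefore $v$ is $C^1$.

Next, $v$ is an immersion. Otherwise, by equivariance, the derivative of $U_tv_o$ would vanish at $t=0$ for some $Y\in\Sigma$, and hence for all $t$.
Then $v_{\exp(Y)\cdot o}=v_o$, which is false at the point $\exp(Y)\cdot o$.

The pull-back by $v$ of the scalar product of $L^2(\mu)$ is therefore a Riemannian metric on $M$. It is $G$-invariant, hence analytic.
Let $f$ be an isometry of $(M,d)$. Near any point, $v$ followed by a suitable finite-rank projection is a $C^1$ chart.
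Since $f$ is continuous and $v\circ f=U_f\circ v$, the map $f$ is $C^1$ and preserves the Riemannian metric.
So $f$ is linear in Riemannian normal coordinates, and thus analytic.

For uniqueness, it is enough to consider $f$ with $f(p)=p$ and $df_p|_{\Delta_p}=I$.
The map $f$ preserves $\Delta$, since a smooth curve is horizontal exactly when it is locally $d$-Lipschitz.
The Lie bracket induces surjections $\Delta_p\otimes(\Delta^j_p/\Delta^{j-1}_p)\to\Delta^{j+1}_p/\Delta^j_p$, where $\Delta^0:=0$, and they commute with $df_p$.
By induction, $df_p$ acts trivially on all these quotients, so it is unipotent. Being also orthogonal, it is the identity.
A Riemannian isometry of a connected manifold with $f(p)=p$ and $df_p=I$ is the identity.
\end{proof}

\subsection{Afterthoughts}\label{final}
Theorem \ref{main} extends to isometries between open sets of two Carnot groups $\G$ and $\G'$.
The two groups then have the same Hausdorff dimension, and we use the corresponding Hausdorff measure on both.
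For an isometry between the balls $B_2$ of the two groups that sends $e$ to $e$, the proofs of Lemma \ref{mean}, of \eqref{taylor}, and of Lemma \ref{blowup} are unchanged.
They produce an isometric isomorphism $\G\to\G'$, which reduces the statement to the case of one group.

In Theorem \ref{main} one need not assume that $\Omega_2$ is open.
Indeed, a distance-preserving map of a compact metric space into itself is onto.
By left invariance, a distance-preserving map $f:\Omega_1\to\G$ therefore sends each closed ball in $\Omega_1$ onto a closed ball of the same radius.

\begin{thebibliography}{BBG94}

\bibitem[AW20]{AW} T.~Adamowicz and B.~Warhurst, \emph{Mean value property and harmonicity on Carnot-Carath\'eodory groups}, Potential Anal. \textbf{52} (2020); arXiv:1702.07642.

\bibitem[Agr09]{Agrachev} A.~Agrachev, \emph{Any sub-Riemannian metric has points of smoothness}, Dokl. Math. \textbf{79} (2009), 45--47.

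\bibitem[BBG94]{BBG} P.~B\'erard, G.~Besson, and S.~Gallot, \emph{Embedding Riemannian manifolds by their heat kernel}, Geom. Funct. Anal. \textbf{4} (1994), 373--398.

\bibitem[CC06]{CC} L.~Capogna and M.~Cowling, \emph{Conformality and $Q$-harmonicity in Carnot groups}, Duke Math. J. \textbf{135} (2006), 455--479.

\bibitem[CL16]{CL} L.~Capogna and E.~Le Donne, \emph{Smoothness of subRiemannian isometries}, Amer. J. Math. \textbf{138} (2016); arXiv:1305.5286.

\bibitem[Car31]{Cartan} H.~Cartan, \emph{Les fonctions de deux variables complexes et le probl\`eme de la repr\'esentation analytique}, J. Math. Pures Appl. \textbf{10} (1931), 1--114.

\bibitem[CO15]{CO} M.~Cowling and A.~Ottazzi, \emph{Conformal maps of Carnot groups}, Ann. Acad. Sci. Fenn. Math. \textbf{40} (2015); arXiv:1312.6423.

\bibitem[Gle52]{Gleason} A.~M.~Gleason, \emph{Groups without small subgroups}, Ann. of Math. \textbf{56} (1952), 193--212.

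\bibitem[Ham90]{Hamenstadt} U.~Hamenst\"adt, \emph{Some regularity theorems for Carnot-Carath\'eodory metrics}, J. Differential Geom. \textbf{32} (1990), 819--850.

\bibitem[Kis03]{Kishimoto} I.~Kishimoto, \emph{Geodesics and isometries of Carnot groups}, J. Math. Kyoto Univ. \textbf{43} (2003), 509--522.

\bibitem[KL17]{KL} V.~Kivioja and E.~Le Donne, \emph{Isometries of nilpotent metric groups}, J. \'Ec. polytech. Math. \textbf{4} (2017), 473--482.

\bibitem[LD25]{LD} E.~Le Donne, \emph{Metric Lie groups. Carnot-Carath\'eodory spaces from the homogeneous viewpoint}, Grad. Texts in Math., vol.~306, Springer, 2025; section numbers as in arXiv:2410.07291.

\bibitem[LO12]{LO} E.~Le Donne and A.~Ottazzi, \emph{Isometries of Carnot groups and subFinsler homogeneous manifolds}, arXiv:1210.5097 (2012). Journal version: J. Geom. Anal. \textbf{26} (2016), 330--345.

\bibitem[Man72]{Mankiewicz} P.~Mankiewicz, \emph{On extension of isometries in normed linear spaces}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{20} (1972), 367--371.

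\bibitem[Mon02]{Montgomery} R.~Montgomery, \emph{A tour of subriemannian geometries, their geodesics and applications}, Math. Surveys Monogr., vol.~91, Amer. Math. Soc., 2002.

\bibitem[MS39]{MS} S.~B.~Myers and N.~E.~Steenrod, \emph{The group of isometries of a Riemannian manifold}, Ann. of Math. \textbf{40} (1939), 400--416.

\bibitem[Pan89]{Pansu} P.~Pansu, \emph{M\'etriques de Carnot-Carath\'eodory et quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math. \textbf{129} (1989), 1--60.

\bibitem[RT05]{RT} L.~Rifford and E.~Tr\'elat, \emph{Morse-Sard type results in sub-Riemannian geometry}, Math. Ann. \textbf{332} (2005), 145--159.

\bibitem[Tay06]{Taylor} M.~Taylor, \emph{Existence and regularity of isometries}, Trans. Amer. Math. Soc. \textbf{358} (2006), 2415--2423.

\bibitem[V\"ai03]{Vaisala} J.~V\"ais\"al\"a, \emph{A proof of the Mazur-Ulam theorem}, Amer. Math. Monthly \textbf{110} (2003), 633--635.

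\end{thebibliography}

\end{document}
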